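\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm}
\providecommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of an irrationality measure for the exponential function at rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the explicit lower bound for $|e^{s/t}-M/N|$ due to Lepp\"al\"a, Matala-aho and T\"orm\"a. The proof compares $M/N$ with the last diagonal Pad\'e approximant that lies farther from $e^{s/t}$ than $M/N$ does. It also yields a somewhat sharper bound.
\end{abstract}

\section{Introduction}

We will reprove, with all its constants, the irrationality measure that Lepp\"al\"a, Matala-aho and T\"orm\"a \cite{LMT} obtained for $e^{s/t}$, where $s/t\neq0$ is rational.

The proof uses the diagonal Pad\'e approximants $P_n/Q_n$ of $e^{s/t}$, written as Hermite's integrals. Given $M/N$, take the last approximant that is farther from $e^{s/t}$ than $M/N$ is. This approximant differs from $M/N$, so its error cannot be very small. The next approximant is at least as close as $M/N$, and a recurrence formula bounds its error from below. Together these two facts bound $|e^{s/t}-M/N|$ from below.

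Throughout, $s\neq 0$ and $t\ge1$ are coprime integers, $p$ is a prime, and $z(y)$ is the solution $z\ge 1/e$ of $z\log z=y$. The notation is that of \cite{LMT}. Thus $\beta$ is the number of odd primes dividing $s$, $\gamma$ is their product, and
\[
\alpha=\prod_{p\mid s}p^{1/(p-1)}\,,\qquad
\sigma=\frac{4t\alpha}{es^2}\,,\qquad
\zeta=\zeta(N)=\frac{z(\sigma\log N)}{\sigma}+\beta\,,
\]
\[
Z(N)=\left(\frac{s^2}{\alpha^2}(\zeta+1)\right)^{\beta}
\left(\frac{8\gamma^2|s|(4t\zeta+6t+s^2)\zeta^\beta}{\alpha}
+\frac{\gcd(2,s)\alpha^2\gamma}{N^2s^2|e^{s/t}-1|}\right),
\]
\[
\eta=\max\left\{\frac{\sqrt e\,|e^{s/t}-1|\gamma}{\sqrt2\,\sigma^\beta}-\frac12\,,\ \frac e\sigma+\beta\right\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{LMT}}]\label{MAIN}
Define $N_1$ by
\[
\log N_1=\max\left\{(\eta-\beta)\log\bigl(\sigma(\eta-\beta)\bigr),\
\log\frac{\gcd(2,s)}{|4s+2(s-2t)(e^{s/t}-1)|}\right\}.
\]
All integers $M\ne0$ and $N\ge N_1$ satisfy
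\[
1<\left|e^{s/t}-\frac MN\right|Z(N)\,N^{2+2\log(|s|/\alpha)\,z(\sigma\log N)/(\sigma\log N)}\,.
\]
\end{theorem}

The argument leads directly to the following stronger statement.

\begin{theorem}\label{SHARP}
Let $M\in\Z$ and $N\in\Z_{\ge1}$, and assume that
\begin{equation}\label{HYP}
\log N\ge(\eta-\beta)\log\bigl(\sigma(\eta-\beta)\bigr)\,.
\end{equation}
Then
\begin{equation}\label{BOUND}
1<\left|e^{s/t}-\frac MN\right|\frac{8(4t\zeta+6t+s^2)}{|s|}\,(2\zeta+1)^\beta
\left(\frac{|s|}{\alpha}\right)^{2\zeta}N^2\,.
\end{equation}
\end{theorem}

The second condition in $N_1$ and the second summand in $Z(N)$ have disappeared, and the polynomial factor in $\zeta$ has degree $\beta+1$ instead of $2\beta+1$. The main factor $(|s|/\alpha)^{2\zeta}N^2$ is unchanged.

\section{Comparison to existing proofs}

Earlier measures for $e^{s/t}$ are due to Bundschuh \cite{bundschuh}, Shiokawa and Zheng; see \cite[Section 2]{LMT} for a survey. The advance in \cite{LMT} was to replace $\log|s|$ by $\log(|s|/\alpha)$ in the exponent, by showing that $P_n$ and $Q_n$ have a common factor of size about $\alpha^n$. We take this idea from \cite{LMT}, as well as the method of finding the factor term by term in an explicit sum. The same $p$-adic saving occurs in Roy's adelic study of Hermite's approximations \cite[Lemma 3.1]{roy}. The only previous proof of Theorem \ref{MAIN} known to us is the original one, and ours is simpler in three places.

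The main change is the choice of the index. In \cite{LMT} one goes far enough for the reduced remainders to stay below $1/(2N)$, and shows by a determinant that one of two consecutive approximants differs from $M/N$. Both reduced denominators must then be estimated. This involves the common factors at three consecutive indices, bounded from above and from below. With our choice, non-vanishing is automatic, and the final estimate needs only a lower bound for one common factor. The determinant survives as the identity \eqref{DET}, which we use only to estimate a size.

Secondly, \cite{LMT} starts from a continued fraction expansion of $e^z$, passes from the convergents of its tail to the Pad\'e approximants, and verifies their explicit form by induction. Hermite's integrals give the explicit form, the recurrence and the sign of the error at once. These integrals and their recurrence are classical \cite{hermite}; for short modern uses see Cohn \cite{cohn} and Zhou and Markov \cite{zhoumarkov}.

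Thirdly, one factorization of the coefficients handles all primes dividing $s$. It replaces Legendre's digit sum formula and the separate induction for $p=2$, and it accounts for the smaller power of $\zeta$ in \eqref{BOUND}. Stirling's formula is not needed either, and no result from the literature is assumed below.

\section{Some facts about Hermite's integrals}

For $n\ge0$ put
\[
x=\frac st\,,\qquad b_n=(4n+2)t\,,\qquad f_n(u)=\frac{u^n(tu-s)^n}{n!}\,,
\]
\[
P_n=\int_x^\infty f_n(u)e^{x-u}\,du\,,\qquad Q_n=\int_0^\infty f_n(u)e^{-u}\,du\,,
\]
\[
R_n=Q_ne^x-P_n=\int_0^xf_n(u)e^{x-u}\,du\,,\qquad r_n=|R_n|\,.
\]
As $u(tu-s)<0$ between $0$ and $x$, the remainder $R_n$ is non-zero and has the sign of $(-1)^ns$. Since $f_n(u+x)=u^n(tu+s)^n/n!$ and $\int_0^\infty u^me^{-u}\,du=m!$, the binomial theorem gives
\begin{equation}\label{SUM}
P_n=\sum_{k=0}^nc_{n,k}\,s^{n-k}\,,\qquad Q_n=\sum_{k=0}^nc_{n,k}\,(-s)^{n-k}\,,
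\end{equation}
where
\[
c_{n,k}=\frac{(n+k)!}{k!\,(n-k)!}\,t^k=\binom{n+k}{2k}(2t)^k(2k-1)!!\,.
\]
Here $(2k-1)!!=1\cdot3\cdots(2k-1)$, which is $1$ for $k=0$. In particular, $P_n$ and $Q_n$ are integers and $P_n+Q_n>0$.

Let $n\ge1$. From $f_{n+1}'=(2tu-s)f_n$ and $(2tu-s)^2=4tu(tu-s)+s^2$ we get $f_{n+1}''=b_nf_n+s^2f_{n-1}$. Both $f_{n+1}$ and $f_{n+1}'$ vanish at $0$ and $x$. Integrating by parts twice, and using the alternating sign of $R_n$, we obtain
\begin{equation}\label{REC}
Q_{n+1}=s^2Q_{n-1}+b_nQ_n\,,\qquad r_{n+1}=s^2r_{n-1}-b_nr_n\,.
\end{equation}
Because $r_{n+1}>0$, it follows that
\begin{equation}\label{DECAY}
r_n<s^2r_{n-1}/b_n\qquad(n\ge1)\,.
\end{equation}
By \eqref{REC}, the quantity $Q_{n+1}r_n+Q_nr_{n+1}$ is multiplied by $s^2$ when $n$ increases by one. Also $Q_1R_0-Q_0R_1=P_1-Q_1=2s$. Hence
\begin{equation}\label{DET}
\frac{Q_n}{r_n}+\frac{Q_{n+1}}{r_{n+1}}=\frac{2|s|^{2n+1}}{r_nr_{n+1}}\qquad(n\ge0)\,.
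\end{equation}
Both terms on the left exceed $-1$, since $(1+e^x)Q_k=P_k+Q_k+R_k>-r_k$ for every $k$. Furthermore, \eqref{REC}, \eqref{DECAY} and $b_{n+2}\ge10$ give
\[
s^2r_n=b_{n+1}r_{n+1}+r_{n+2}<(b_{n+1}+s^2/10)\,r_{n+1}\,.
\]
Therefore, for all $n\ge0$,
\begin{equation}\label{NEXT}
\frac{|Q_{n+1}|}{r_{n+1}}<1+\frac{2|s|^{2n+1}}{r_nr_{n+1}}
<1+\frac{2(b_{n+1}+s^2/10)}{|s|}\cdot\frac{s^{2n}}{r_n^2}\,.
\end{equation}

\section{Proofs}

Write $D_n=\gcd(P_n,Q_n)$. The first lemma shows that $D_n$ is large, and the second compares it with $r_n$.

\begin{lemma}\label{GCD}
For all $n\ge0$ we have $D_n\ge\alpha^n(2n+1)^{-\beta/2}$.
\end{lemma}

\begin{proof}
If $s$ is even, then $2^n$ divides every term in \eqref{SUM}. Now let $p$ be an odd prime dividing $s$, and let $v_p$ be the $p$-adic valuation.

If an odd $q\ge1$ divides exactly $j$ of the numbers $1,3,\dots,2k-1$, then $(2j+1)q\ge2k+1$. Write $2k+1=p^{m+\theta}$ with $m\in\Z_{\ge0}$ and $0\le\theta<1$. Taking $q=p,\dots,p^m$, and using the convexity bound $p^\theta\le1+\theta(p-1)$, we find
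\[
v_p\bigl((2k-1)!!\bigr)\ge\frac12\sum_{i=1}^m\left(\frac{2k+1}{p^i}-1\right)
=\frac{2k+1-p^\theta}{2(p-1)}-\frac m2\ge\frac k{p-1}-\frac{m+\theta}2\,.
\]
So the $k$th term of either sum in \eqref{SUM} has valuation at least
\[
n-k+\frac k{p-1}-\frac{\log_p(2k+1)}2\ge\frac n{p-1}-\frac{\log_p(2n+1)}2\,.
\]
Thus $p^{v_p(D_n)}\ge p^{n/(p-1)}(2n+1)^{-1/2}$. It remains to multiply over the primes dividing $s$.
\end{proof}

From now on we assume \eqref{HYP} and put $w=\zeta-\beta$. The definition of $z$ gives $N=(\sigma w)^w$. As $z$ is increasing, \eqref{HYP} says that $\zeta\ge\eta$. Since $r_0=|e^x-1|$ and $e>2$, this implies
\begin{equation}\label{ETA}
\sigma w\ge e\,,\qquad \frac{2r_0\gamma}{2\zeta+1}\le\sigma^\beta\,.
\end{equation}
We also have
\begin{equation}\label{GAMMA}
(2y+1)^\beta\le\gamma y^\beta\qquad(y\ge\zeta)\,.
\end{equation}
Indeed, this is trivial for $\beta=0$, and otherwise $y>1$ and $\gamma\ge3^\beta$.

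\begin{lemma}\label{SMALL}
If $n\ge\zeta$, then $2Nr_n\le D_n$.
\end{lemma}

\begin{proof}
Here $n\ge1$, because $\zeta>0$. We have
\[
\frac{b_1\cdots b_n}{(2n+1)t^n}=\prod_{j=n+1}^{2n}j\ge\exp\int_n^{2n}\log u\,du=\left(\frac{4n}e\right)^n,
\]
so \eqref{DECAY} gives
\[
r_n\le\frac{r_0s^{2n}}{b_1\cdots b_n}\le\frac{r_0}{2n+1}\left(\frac\alpha{\sigma n}\right)^n.
\]
By Lemma \ref{GCD} and \eqref{GAMMA}, $D_n\ge\alpha^n/(\gamma n^\beta)$. Now \eqref{ETA} and $n-\beta\ge w$ yield
\[
\frac{2r_n}{D_n}\le\frac{2r_0\gamma}{2n+1}\cdot\frac{n^\beta}{(\sigma n)^n}
\le\frac1{(\sigma n)^{n-\beta}}\le\frac1{(\sigma w)^w}=\frac1N\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{SHARP}}]
Put
\[
\delta=\left|e^x-\frac MN\right|,\qquad K=(2\zeta+1)^\beta\left(\frac{|s|}\alpha\right)^{2\zeta}N^2\,.
\]
Note that $\alpha\le|s|$, so $K\ge1$. If $\delta\ge r_0$, then \eqref{BOUND} is immediate from $r_0\ge1-e^{-|x|}\ge|s|/(t+|s|)$. We may therefore assume that the inequality
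\begin{equation}\label{WORSE}
|Q_n|\,\delta<r_n
\end{equation}
holds for $n=0$. Whenever \eqref{WORSE} holds, the integer
\[
NP_n-MQ_n=N\left(Q_n\Bigl(e^x-\frac MN\Bigr)-R_n\right)
\]
is non-zero and has absolute value less than $2Nr_n$. It is a multiple of $D_n$, so $D_n<2Nr_n$, and Lemma \ref{SMALL} forces $n<\zeta$.

Hence there is a largest $n$ satisfying \eqref{WORSE}. For this $n$, Lemma \ref{GCD} gives
\[
\frac{s^{2n}}{r_n^2}<\frac{4N^2s^{2n}}{D_n^2}\le4K\,.
\]
By maximality, $|Q_{n+1}|\,\delta\ge r_{n+1}$. Thus $\delta>0$, and \eqref{NEXT} shows that
\[
\frac1\delta\le\frac{|Q_{n+1}|}{r_{n+1}}<1+\frac{8(4tn+6t+s^2/10)}{|s|}\,K
<\frac{8(4t\zeta+6t+s^2)}{|s|}\,K\,.
\]
The last step uses $n<\zeta$ and $1<8\cdot\frac9{10}|s|K$. This is \eqref{BOUND}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{MAIN}}]
The condition $N\ge N_1$ implies \eqref{HYP}, and the power of $N$ in the statement equals $N^2(|s|/\alpha)^{2w}$. Drop the second summand of $Z(N)$, and then the factor $\gamma(\zeta+1)^\beta|s|/\alpha\ge1$. By \eqref{GAMMA},
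\[
Z(N)N^2\left(\frac{|s|}\alpha\right)^{2w}
>8(4t\zeta+6t+s^2)\,\gamma\zeta^\beta\left(\frac{|s|}\alpha\right)^{2\zeta}N^2
\ge8(4t\zeta+6t+s^2)K\,.
\]
As $|s|\ge1$, the theorem follows from \eqref{BOUND}.
\end{proof}

\end{document}
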